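\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\obs}{obs}
\DeclareMathOperator{\obsc}{obs_c}
\DeclareMathOperator{\cost}{cost}

\title{Drawing graphs with fewer obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{obstacle number} of a graph $G$ is the least number of polygonal obstacles needed to realize $G$ as the visibility graph of a set of points in the plane.
Balko, Cibulka, and Valtr proved that $n\lceil\log_2 n\rceil-n+1$ obstacles suffice for every graph on $n$ vertices.

We improve this to $\frac n2\log_\varphi n\le 0.7203\,n\log_2 n$, where $\varphi$ is the golden ratio.
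The obstacles are convex and pairwise disjoint, and one point set in general position works for all $n$-vertex graphs.
We also lower the bound for bipartite graphs from $n-1$ to $\frac34n+\frac32$, and we improve the leading constant in the bound in terms of the subchromatic number.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{obstacle} is a closed polygonal region in the plane.
In an \emph{obstacle representation} of a graph $G$, the vertices are distinct points, and obstacles are placed so that the segment between two vertices misses all of them exactly when the two vertices are adjacent.
We do not distinguish between a pair of vertices and the segment that joins them, and we call a non-adjacent pair a \emph{non-edge}.
The least possible number of obstacles is the \emph{obstacle number} $\obs(G)$.
Allowing only convex obstacles gives the \emph{convex obstacle number} $\obsc(G)\ge\obs(G)$.
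We write $\obs(n)$ and $\obsc(n)$ for the maxima of these parameters over all graphs on $n$ vertices.

Some authors also require that no three vertices are collinear, that the obstacles are pairwise disjoint, and that no vertex lies in an obstacle.
All our bounds hold under these requirements.

Throughout, $[n]=\{1,\dots,n\}$ and $\varphi=(1+\sqrt5)/2$, and $\log$ without a subscript is the binary logarithm.

\subsection{Bounding the obstacle number}

Alpert, Koch, and Laison~\cite{AKL} defined the obstacle number, showed that it is unbounded, and asked whether $\obs(n)=O(n)$.
Mukkamala, Pach, and P\'alv\"olgyi~\cite{MPP} proved $\obs(n)=\Omega(n/\log n)$, and Dujmovi\'c and Morin~\cite{DM} raised this to $\Omega(n/(\log\log n)^2)$.
Balko et al.~\cite{BCGGHVW} then obtained $\obs(n)=\Omega(n/\log\log n)$ and $\obsc(n)=\Omega(n)$. Their bound for convex obstacles holds already for bipartite graphs.

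In the other direction, Balko, Cibulka, and Valtr~\cite{BCV} proved
\begin{equation}\label{eq-old}
\obsc(n)\le n\lceil\log n\rceil-n+1 .
\end{equation}
To our knowledge, this is the best general upper bound so far; see~\cite{BCGGHVW,DHKL} for recent accounts.
It is built on the bound $n-1$ for bipartite graphs, split graphs, and their complements~\cite[Theorem~1]{BCV}.
Our first result shows that, in such graphs, a vertex of the larger part needs only half an obstacle.

\begin{theorem}\label{thm-bip}
Let $G$ be a graph whose $n$ vertices are partitioned into two sets of sizes $a\ge b\ge1$, each of which is a clique or an independent set.
Then
\[
\obsc(G)\le\left\lceil\frac a2\right\rceil+b+1\le\frac34n+\frac32 .
\]
\end{theorem}

This saving can be made at every step of a recursive construction.
That leads to our main result, which reduces the leading constant in~\eqref{eq-old} from $1$ to $1/(2\log\varphi)=0.7202\ldots$.

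\begin{theorem}\label{thm-main}
Every graph $G$ on $n\ge1$ vertices satisfies
\[
\obs(G)\le\obsc(G)\le\frac n2\log_\varphi n\le0.7203\,n\log n .
\]
\end{theorem}

The gain is a constant factor.
We have not determined the order of magnitude of $\obs(n)$: we could prove neither $\obs(n)=o(n\log n)$ nor $\obs(n)=\Omega(n\log n)$.

A \emph{subcoloring} of $G$ is a partition of its vertices into nonempty classes, each inducing a disjoint union of cliques.
The least number of classes is the \emph{subchromatic number} $\chi_s(G)$.
It is known that $\obsc(G)\le(n-1)(\lceil\log\chi_s(G)\rceil+1)$~\cite[Theorem~3]{BCV}.
We reduce the coefficient of the logarithm here as well, and we take the sizes of the classes into account.

\begin{theorem}\label{thm-sub}
If an $n$-vertex graph $G$ has a subcoloring with classes of sizes $n_1,\dots,n_k$, then
\[
\obsc(G)\le\sum_{s=1}^k\frac{n_s}{2}\log_\varphi\frac{n}{n_s}+3n .
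\]
In particular, $\obsc(G)\le\frac n2\log_\varphi\chi_s(G)+3n$.
\end{theorem}

\subsection{The method}

The framework is due to Balko, Cibulka, and Valtr~\cite{BCV}.
They draw a complete bipartite graph with evenly spaced vertices on two parallel lines, so that its edges fall into concurrent families called levels.
A small perturbation puts all edges of a level on the boundary of one face, where a single obstacle can block any subset of them.
General graphs are treated by repeating this in ever narrower strips, across which the edges from earlier steps run almost horizontally.

The new ingredient is a drawing in which one face serves two levels.
We use concurrency points that divide the edges in the ratio $2:1$, so that all left endpoints in a level have indices of the same parity.
We then move even vertices up and odd vertices down by rapidly decreasing amounts.
As a result, an even level bounds a face from above, and the preceding odd level bounds the same face from below.
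The horizontal lines through the vertices do not separate the two levels, so the drawing can be used recursively.

The two sides of the drawing now have different costs, and it is best to split the vertex set in the golden ratio.
This last step is familiar from coding with letter costs $1$ and $2$; see Horibe~\cite{Horibe}.

\section{Alternating bipartite drawings}\label{sec-alt}

Fix an integer $n\ge2$.
We set
\[
\eta=\frac1{20n},\qquad e_i=(-1)^i\eta^{i+1},\qquad u_i=i+e_i\qquad(i\in[n]).
\]
For $1\le i\le j\le n$, let $\ell_{i,j}$ be the line through $(-2,3u_i)$ and $(1,3u_j)$.
We identify it with the function
\[
\ell_{i,j}(x)=u_i+2u_j+(u_j-u_i)x .
\]
We allow $i=j$, in which case $\ell_{i,i}$ is the horizontal line $y=3u_i$.

The \emph{level} of the pair $(i,j)$ is $i+2j$, and its \emph{band} is
\[
\left\lceil\frac{i+2j}2\right\rceil=\left\lceil\frac i2\right\rceil+j .
\]
Thus band $r$ consists of the levels $2r-1$ and $2r$.
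With band $r$ we associate the open rectangle
\[
R_r=\left(-\tfrac12,\tfrac12\right)\times(2r-1,2r).
\]
These rectangles are pairwise disjoint and lie in the strip $S=[-\frac12,\frac12]\times\mathbb R$.

All three theorems rest on the following lemma.

\begin{lemma}\label{lem-band}
Let $N$ be a nonempty set of pairs $(i,j)$ with $1\le i<j\le n$, all in the same band~$r$.
There is a convex polygon $O(N)\subset R_r$ such that, for all $1\le k\le l\le n$,
\begin{enumerate}
\item[(i)] if $(k,l)\in N$, then $\ell_{k,l}$ meets the interior of $O(N)$;
\item[(ii)] if $(k,l)\notin N$, then $\ell_{k,l}$ is disjoint from $O(N)$.
\end{enumerate}
In particular, $O(N)$ is disjoint from every horizontal line $\ell_{k,k}$.
\end{lemma}

\begin{proof}
We have $|e_k|\le\eta^2$ for every $k$, and $0\le u_l-u_k\le n$ for $k\le l$.
Hence
\begin{equation}\label{eq-near}
|\ell_{k,l}(x)-(k+2l)|\le3\eta^2+n\eta<\tfrac14\qquad\text{whenever }|x|\le\eta .
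\end{equation}
Let $o=(0,2r-\frac12)$ be the center of $R_r$.
Fix $(i,j)\in N$ and put
\[
c=i+2j,\qquad\sigma=(-1)^i,\qquad t=\eta^i,\qquad z=z_{i,j}=\bigl(-\sigma t,\ \ell_{i,j}(-\sigma t)\bigr).
\]
Write $y(\cdot)$ for the second coordinate of a point.
Since $c\in\{2r-1,2r\}$ has the parity of $i$, we have $y(o)=c-\sigma/2$.
Note also that $|e_m|\le\eta t$ for all $m\ge i$.

First we check that $z\in R_r$.
As $u_j-u_i\ge\frac12$,
\[
\sigma\bigl(c-y(z)\bigr)=(u_j-u_i)t-\sigma(e_i+2e_j)\ge\left(\tfrac12-3\eta\right)t>0 .
\]
By~\eqref{eq-near}, the left-hand side is less than $\frac14$.
So $y(z)$ lies strictly between $c$ and $y(o)$, and $z\in R_r$.

Next we show that $z$ and $o$ lie strictly on the same side of $\ell_{k,l}$ whenever $(k,l)\ne(i,j)$.
Suppose that the level $c'=k+2l$ differs from $c$.
The heights of $z$ and $o$ are within $\frac12$ of $c$, while the values of $\ell_{k,l}$ at their $x$-coordinates are within $\frac14$ of $c'$.
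Thus both points are below the line if $c'>c$, and both are above it if $c'<c$.

Now suppose that $k+2l=c$.
By~\eqref{eq-near}, we have $\sigma(\ell_{k,l}(0)-y(o))>0$, so we need to prove that
\[
\Delta=\sigma\bigl(\ell_{k,l}(-\sigma t)-\ell_{i,j}(-\sigma t)\bigr)
\]
is positive.
There is an integer $d\ne0$ with $k=i+2d$ and $l=j-d$.
The slopes of the two lines satisfy
\[
(u_j-u_i)-(u_l-u_k)=3d+\theta,\qquad\text{where }|\theta|\le4\eta^2<1 .
\]
Therefore
\[
\Delta=\sigma e_k+\sigma(2e_l-e_i-2e_j)+(3d+\theta)t .
\]
Since $k$ and $i$ have the same parity, $\sigma e_k=\eta^{k+1}$.
Moreover, $l>i$: we have $l\ge k>i$ if $d>0$, and $l>j>i$ if $d<0$.
Hence $|2e_l-e_i-2e_j|\le5\eta t<t$, and
\[
\Delta\ge\eta^{k+1}+(3d-2)t .
\]
This is positive if $d\ge1$.
If $d\le-1$, then $k\le i-2$, so $\eta^{k+1}\ge t/\eta=20nt$.
Since $|d|\le n$, we get $\Delta\ge(17n-2)t>0$, as required.

Let $K$ be the convex hull of $o$ and of all points $z_{i,j}$ with $(i,j)\in N$.
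It is a compact subset of $R_r$ that meets $\ell_{i,j}$ for every $(i,j)\in N$.
For $(k,l)\notin N$, it lies in the open half-plane bounded by $\ell_{k,l}$ that contains $o$.
So the Minkowski sum $O(N)=K+[-\rho,\rho]^2$ has the required properties for every sufficiently small $\rho>0$.
\end{proof}

From now on, we fix one polygon $O(N)$ for each of the finitely many sets $N$ as in Lemma~\ref{lem-band}.
An \emph{interval} is a nonempty set of consecutive integers.
We write $A<B$ if $\max A<\min B$.

\begin{lemma}\label{lem-count}
Let $A<B$ be intervals in $[n]$ of sizes $a$ and $b$.
The pairs from $A\times B$ lie in at most $\lfloor a/2\rfloor+b$ bands.
If $\min A=1$, they lie in $\lceil a/2\rceil+b-1$ bands.
\end{lemma}

\begin{proof}
The numbers $\lceil i/2\rceil$ with $i\in A$ form an interval of some size $a'\le\lfloor a/2\rfloor+1$, and $a'=\lceil a/2\rceil$ if $\min A=1$.
The sums $\lceil i/2\rceil+j$ with $j\in B$ then take $a'+b-1$ values.
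\end{proof}

We call an obstacle representation \emph{stable} if its obstacles are pairwise disjoint convex polygons that contain no vertex, and every non-edge meets the interior of an obstacle.
Collinear vertices are allowed in this definition.
Missing a compact set and meeting an open set are both open conditions on the endpoints of a segment.
Hence a stable representation survives every sufficiently small movement of the vertices, and in particular the vertices can be moved into general position.
It therefore suffices to construct stable representations.

\section{Proof of Theorem~\ref{thm-bip}}

Number the vertices so that the two parts are $A=[a]$ and $B=[n]\setminus A$.
For a small $\varepsilon>0$, consider the convex regions
\[
C_A=\{(x,y):x\le-2-\varepsilon y^2\},\qquad C_B=\{(x,y):x\ge1+\varepsilon y^2\}.
\]
Place vertex $i$ at height $3u_i$, on the boundary of $C_A$ if $i\in A$ and on the boundary of $C_B$ if $i\in B$.

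For each $r$, let $N_r$ be the set of non-edges $(i,j)\in A\times B$ in band $r$.
Use $O(N_r)$ as an obstacle whenever $N_r\ne\emptyset$.
By Lemma~\ref{lem-count}, this gives at most $\lceil a/2\rceil+b-1$ obstacles.
As $\varepsilon\to0$, the segment from $i\in A$ to $j\in B$ tends to the part of $\ell_{i,j}$ over $[-2,1]$.
So, for small $\varepsilon$, Lemma~\ref{lem-band} shows that each non-edge between $A$ and $B$ meets the interior of one of these obstacles, and that each edge between $A$ and $B$ misses them all.
Segments within $A$ or within $B$ do not meet $S$.

If $A$ is an independent set with at least two vertices, we add one more obstacle.
By strict convexity, the midpoints of all pairs of vertices of $A$ lie in the interior of $C_A$.
We take a convex polygon in the interior of $C_A$ that has all these midpoints in its own interior.
The tangent to $C_A$ at a vertex $i\in A$ tends to the line $x=-2$ as $\varepsilon\to0$.
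Thus, for small $\varepsilon$, a segment from $i$ to a vertex of $B$ meets $C_A$ only at $i$, and the new obstacle meets no edge.

We treat $B$ in the same way.
The result is a stable representation with at most $\lceil a/2\rceil+b+1$ obstacles.
This number is at most $(n+b+3)/2\le\frac34n+\frac32$.\qed

\section{Proof of Theorem~\ref{thm-main}}

A \emph{splitting tree} on $[n]$ is a rooted binary tree whose nodes are intervals, whose root is $[n]$, and in which every inner node $I$ is the union of its two children $A_I<B_I$.
The leaves partition $[n]$, and they need not be singletons.
The \emph{cost} of a splitting tree $T$ is
\[
\cost(T)=\sum_I\left(\left\lfloor\frac{|A_I|}2\right\rfloor+|B_I|\right),
\]
where $I$ ranges over the inner nodes.
We first turn a splitting tree into a drawing, and then we find a tree of small cost.

\begin{lemma}\label{lem-tree}
For every splitting tree $T$ on $[n]$ with $n\ge2$, there are points $v_k=(x_k,3u_k)$, $k\in[n]$, with the following properties.
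\begin{enumerate}
\item[(i)] We have $x_k=x_l$ if and only if $k$ and $l$ belong to the same leaf.
\item[(ii)] For every graph $G$ on $[n]$, there are at most $\cost(T)$ pairwise disjoint convex polygons, all disjoint from the vertical lines $x=x_k$, such that the following holds.
If $kl$ is a non-edge of $G$ joining different leaves, then the segment $v_kv_l$ meets the interior of one of the polygons.
Every other segment $v_kv_l$ misses all of them.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta\in(0,\frac12)$ be a parameter that will tend to zero.
The numbers $u_k$ and the polygons $O(N)$ do not depend on it.
Let $d(I)$ be the depth of a node $I$, the root having depth $0$.
Define numbers $X_I$ by
\[
X_{[n]}=0,\qquad X_{A_I}=X_I,\qquad X_{B_I}=X_I+\delta^{d(I)},
\]
and put $x_k=X_L$, where $L$ is the leaf containing $k$.
Then $X_I=x_{\min I}$, and summing a geometric series gives
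\begin{equation}\label{eq-x}
0\le x_k-X_I\le2\delta^{d(I)}\qquad\text{for all }k\in I .
\end{equation}

Fix an inner node $I$, and let $d=d(I)$ and $m=\max A_I$.
Consider the affine bijection
\[
f_I(x,y)=\bigl(3\delta^{-d}(x-X_I)-2,\ y\bigr),
\]
and write $f_I(v_k)=(\xi_k,3u_k)$.
Applying~\eqref{eq-x} to the children of $I$, we see that, as $\delta\to0$,
\begin{equation}\label{eq-in}
\xi_k\to-2\quad\text{for }k\in A_I,\qquad\xi_k\to1\quad\text{for }k\in B_I .
\end{equation}
For $k\in[n]$, let $J_k$ be the smallest node containing $I\cup\{k\}$, and let $d_k=d(J_k)$.
Thus $d_k=d$ for $k\in I$, and $d_k<d$ otherwise.
If $k<\min I$, then $k\in A_{J_k}$ and $I\subseteq B_{J_k}$.
If $k>\max I$, then $k\in B_{J_k}$ and $I\subseteq A_{J_k}$.
So~\eqref{eq-x}, applied to the children of $J_k$, gives
\begin{equation}\label{eq-out}
\delta^{d-d_k}\xi_k\to-3\quad\text{for }k<\min I,\qquad
\delta^{d-d_k}\xi_k\to3\quad\text{for }k>\max I .
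\end{equation}

By~\eqref{eq-in} and~\eqref{eq-out}, for small $\delta$ the vertical strip $S_I=f_I^{-1}(S)$ has $v_1,\dots,v_m$ strictly to its left and $v_{m+1},\dots,v_n$ strictly to its right.
Different inner nodes have different values of $m$, so their strips are disjoint.
Two vertices in different leaves are separated by the strip of the smallest node containing both, which proves~(i).

We now determine how the segments $v_kv_l$ with $k<l$ pass through $S_I$.
Such a segment misses $S_I$ unless $k\le m<l$, in which case it crosses $S_I$ from one side to the other.
Its image under $f_I$ then lies on the line
\begin{equation}\label{eq-line}
y=\frac{3(|\xi_l|u_k+|\xi_k|u_l)}{|\xi_k|+|\xi_l|}+\frac{3(u_l-u_k)}{|\xi_k|+|\xi_l|}\,x .
\end{equation}
If $(k,l)\in A_I\times B_I$, then~\eqref{eq-in} shows that the coefficients of this line tend to those of $\ell_{k,l}$.

Otherwise, at least one of $k,l$ lies outside $I$, and we claim that $d_k\ne d_l$.
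This is clear if exactly one of them lies outside $I$.
If both do, then $k<\min I$ and $l>\max I$.
Equal depths would give $J_k=J_l$, and $I$ would be contained in both children of this node, which is impossible.

By~\eqref{eq-in} and~\eqref{eq-out}, the numbers $|\xi_k|$ and $|\xi_l|$ have orders $\delta^{d_k-d}$ and $\delta^{d_l-d}$.
Since $d_k\ne d_l$, the larger of them tends to infinity, and so does its ratio to the smaller one.
Hence the slope in~\eqref{eq-line} tends to $0$, and the constant term tends to $3u_k$ or to $3u_l$.
That is, the line tends to $\ell_{k,k}$ or to $\ell_{l,l}$.

Let $N\subseteq A_I\times B_I$ be a nonempty set of pairs from one band.
The polygon $f_I^{-1}(O(N))$ lies in $S_I$, and both conclusions of Lemma~\ref{lem-band} persist when a line is moved slightly.
So the following holds for all sufficiently small $\delta$ and all $k<l$:
\begin{equation}\label{eq-good}
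\begin{gathered}
v_kv_l\text{ meets the interior of }f_I^{-1}(O(N))\text{ if }(k,l)\in N,\\
\text{and it misses }f_I^{-1}(O(N))\text{ if }(k,l)\notin N .
\end{gathered}
\end{equation}
There are only finitely many choices of $I$, $N$, $k$, and $l$, so we can fix one $\delta$ that works for all of them.
This fixes the points $v_k$.

Now let $G$ be a graph on $[n]$.
For an inner node $I$ and a band $r$, let $N_{I,r}$ be the set of non-edges $(k,l)\in A_I\times B_I$ in band $r$.
Take the polygon $f_I^{-1}(O(N_{I,r}))$ whenever $N_{I,r}\ne\emptyset$.
By Lemma~\ref{lem-count}, there are at most $\cost(T)$ such polygons.
They lie in the pairwise disjoint rectangles $f_I^{-1}(R_r)\subset S_I$, which miss the lines $x=x_k$.
The union of the sets $N_{I,r}$ consists exactly of the non-edges joining different leaves, so~(ii) follows from~\eqref{eq-good}.
\end{proof}

\begin{lemma}\label{lem-golden}
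For every $n\ge1$, there is a splitting tree on $[n]$ whose leaves are singletons and whose cost is at most $g(n)=\frac n2\log_\varphi n$.
\end{lemma}

\begin{proof}
Let $h(n)$ be the least cost of a splitting tree on $[n]$ with singleton leaves.
Then $h(1)=0=g(1)$, and
\begin{equation}\label{eq-rec}
h(n)\le h(a)+h(b)+\lfloor a/2\rfloor+b
\end{equation}
for all positive integers $a,b$ with $a+b=n$.
For $2\le n\le8$, the following choices in~\eqref{eq-rec} give $h(n)\le g(n)$:
\[
\begin{array}{l|ccccccc}
n&2&3&4&5&6&7&8\\\hline
a&1&1&3&3&3&5&5\\
\text{upper bound on }h(n)&1&3&5&7&10&12&15\\
\lfloor g(n)\rfloor&1&3&5&8&11&14&17
\end{array}
\]

For $n\ge9$, we use induction.
Put $p=\varphi^{-1}$ and $q=\varphi^{-2}$, so that $p+q=1$.
Choose an odd integer $a$ with $|a-pn|\le1$, and let $b=n-a$.
Both $a$ and $b$ are positive.
By the definition of $g$,
\begin{equation}\label{eq-entropy}
2\ln\varphi\cdot\Bigl(g(a)+g(b)+\frac a2+b-g(n)\Bigr)=a\ln\frac a{pn}+b\ln\frac b{qn}.
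\end{equation}
Since $\ln x\le x-1$, the right-hand side is at most
\[
\frac{a^2}{pn}+\frac{b^2}{qn}-n=\frac{(a-pn)^2}{pqn}\le\frac{\varphi^3}{9}<0.48<\ln\varphi .
\]
Hence $g(a)+g(b)+\frac{a-1}2+b<g(n)$.
As $a$ is odd, \eqref{eq-rec} and the induction hypothesis give $h(n)\le g(n)$.
\end{proof}

Theorem~\ref{thm-main} is trivial for $n=1$.
For $n\ge2$, apply Lemma~\ref{lem-tree} to the tree from Lemma~\ref{lem-golden}.
Every non-edge joins two different leaves, so we obtain a stable representation of $G$ with at most $\frac n2\log_\varphi n$ obstacles.
This proves Theorem~\ref{thm-main}.\qed

\medskip
The points in Lemma~\ref{lem-tree} do not depend on the graph.
Since there are finitely many graphs on $[n]$, one small perturbation puts the points in general position and preserves all the representations.
So the new construction is universal in the same sense as the one in~\cite{BCV}.

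\begin{corollary}
For every $n\ge1$, there is a set $P$ of $n$ points in general position such that every graph with vertex set $P$ has an obstacle representation on these points with at most $\frac n2\log_\varphi n$ pairwise disjoint convex obstacles.\qed
\end{corollary}

\begin{remark}
The right-hand side of~\eqref{eq-entropy} is nonnegative whenever $a+b=n$, because $\ln x\ge1-1/x$.
Summing over the $n-1$ inner nodes shows that every splitting tree with singleton leaves has cost at least $g(n)-(n-1)/2$.
So a different choice of tree in Lemma~\ref{lem-tree} cannot improve the leading constant in Theorem~\ref{thm-main}.
\end{remark}

\section{Proof of Theorem~\ref{thm-sub}}

We may assume that $n\ge2$.
Number the vertices so that the classes of the subcoloring are intervals $L_1<\dots<L_k$ with $|L_s|=n_s$, and so that each of the disjoint cliques that make up a class is an interval too.

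We first find a splitting tree $T$ with leaves $L_1,\dots,L_k$ such that
\begin{equation}\label{eq-subcost}
\cost(T)\le\sum_{s=1}^k\frac{n_s}2\log_\varphi\frac n{n_s}+2n .
\end{equation}
For $k=1$, the tree with one node will do.
For $k\ge2$, we adapt the midpoint construction of Gilbert and Moore~\cite{GM}.
Mark the points
\[
\mu_s=\frac1n\left(n_1+\dots+n_{s-1}+\frac{n_s}2\right),\qquad s\in[k],
\]
in $[0,1)$.
The distance from $\mu_s$ to any other mark exceeds $n_s/(2n)$.
Start with the single piece $[0,1)$.
As long as some piece contains at least two marks, cut it into two half-open pieces, the left one of relative length $\varphi^{-1}$ and the right one of relative length $\varphi^{-2}$.
This process terminates.
Each cut that leaves marks on both sides gives an inner node of $T$, whose children are the unions of the classes marked on the two sides.

Among the cuts of pieces containing $\mu_s$, suppose that $\alpha_s$ leave $\mu_s$ on the left and $\beta_s$ leave it on the right.
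The final piece containing $\mu_s$ has length $\varphi^{-\alpha_s-2\beta_s}$.
It was cut from a piece containing another mark, so its length is at least $\varphi^{-2}n_s/(2n)$.
Thus
\[
\alpha_s+2\beta_s\le\log_\varphi\frac n{n_s}+\log_\varphi2+2\le\log_\varphi\frac n{n_s}+4 .
\]
Since $\cost(T)\le\sum_sn_s(\alpha_s/2+\beta_s)$, we obtain~\eqref{eq-subcost}.

Apply Lemma~\ref{lem-tree} to $T$ and $G$.
The only non-edges that are not yet blocked lie within the classes.
Each class lies on a vertical line of its own, with its vertices in increasing order.
Let $i$ and $i+1$ belong to different cliques of the same class.
No edge within this class meets the open segment $v_iv_{i+1}$, and every other edge meets it in at most one point.
So we can choose a point of this open segment that lies on no edge.
We place a small square obstacle centered at each point chosen in this way.

If the squares are small enough, they miss all edges, all vertices, the polygons from Lemma~\ref{lem-tree}, and each other.
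Every non-edge within a class passes through the center of a square, so the representation is stable.
There are fewer than $n$ squares, and the first bound follows from~\eqref{eq-subcost}.
The second bound follows by taking $k=\chi_s(G)$, since the concavity of the logarithm gives $\sum_sn_s\log_\varphi(n/n_s)\le n\log_\varphi k$.\qed

\begin{remark}
Every graph on $m$ vertices has a clique or an independent set of size $\Omega(\log m)$~\cite{ES}.
Removing such sets until fewer than $\sqrt n$ vertices remain gives the standard estimate $\chi_s(G)=O(n/\log n)$.
So Theorem~\ref{thm-sub} sharpens Theorem~\ref{thm-main} in the second-order term:
\[
\obsc(n)\le\frac{n(\log n-\log\log n)}{2\log\varphi}+O(n).
\]
\end{remark}

\end{document}
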